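\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hindman}{\mathcal{H}}
\newcommand{\Ramsey}{\mathcal{R}}
\newcommand{\vdW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\FS}{FS}

\begin{document}

\title[A short proof of Kat\v{e}tov incomparability]{A short proof of Kat\v{e}tov incomparability of Hindman, Ramsey and summable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 03E05, 05D10.}

\keywords{Kat\v{e}tov order, Hindman ideal, Ramsey ideal, summable ideal, van der Waerden ideal, Milliken--Taylor theorem}

\begin{abstract}
Filip\'{o}w, Kowitz and Kwela proved that no two of the Hindman, Ramsey and summable ideals are comparable in the Kat\v{e}tov order, and that none of them lies below the van der Waerden ideal. We give a short proof of the whole theorem. Its two hardest parts are obtained as follows:
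\begin{itemize}
\item every map from numbers to edges sends some IP-set onto a graph which is locally finite, triangle-free or covered by finitely many stars,
\item every map from edges to numbers sends some infinite complete graph onto a set with countable $2$-adic closure, and no such set is an IP-set.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The Kat\v{e}tov order compares ideals on countable sets. For the ideals that come from the theorems of Ramsey, Hindman and van der Waerden, it is used to tell apart the corresponding classes of sequentially compact spaces \cite{Unified,NewHindman}. We first fix the notation.

By $\omega$ we mean the set of nonnegative integers. For $D\subseteq\omega$, let $[D]^2$ be the set of two-element subsets of $D$, and let $\FS(D)$ be the set of sums of nonempty finite subsets of $D$. An \emph{ideal on $X$} is a family of subsets of $X$ that contains the finite sets, omits $X$, and is closed under subsets and finite unions. For ideals $\I$ on $X$ and $\J$ on $Y$, the relation $\I\leq_K\J$ (the \emph{Kat\v{e}tov order}) means that some $f:Y\to X$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$. Thus $\I\not\leq_K\J$ says that every $f:Y\to X$ maps some set outside $\J$ onto a member of $\I$.

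Four ideals will be considered:
\begin{itemize}
\item the \emph{Ramsey ideal} $\Ramsey$ of all $G\subseteq[\omega]^2$ that contain $[B]^2$ for no infinite $B$,
\item the \emph{Hindman ideal} $\Hindman$ of all $A\subseteq\omega$ that contain $\FS(D)$ for no infinite $D$,
\item the \emph{van der Waerden ideal} $\vdW$ of all $A\subseteq\omega$ in which the lengths of arithmetic progressions are bounded,
\item the \emph{summable ideal} $\I_{1/n}$ of all $A\subseteq\omega$ with $\sum_{y\in A}\frac1{y+1}<\infty$.
\end{itemize}

Our purpose is to give a short proof of the following result.

\begin{theorem}[{Filip\'{o}w, Kowitz and Kwela \cite[Theorem~1.1]{FKK}}]\
\label{thm:main}
\begin{enumerate}
\item No two of the ideals $\Ramsey$, $\Hindman$, $\I_{1/n}$ are $\leq_K$-comparable.
\item $\Ramsey\not\leq_K\vdW$, $\Hindman\not\leq_K\vdW$ and $\I_{1/n}\not\leq_K\vdW$.
\end{enumerate}
\end{theorem}

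The theorem consists of nine non-reductions, proved in Sections~\ref{sec:Fsigma}--\ref{sec:RH}. Most of the work in \cite{FKK} goes into $\Ramsey\not\leq_K\Hindman$. It takes two long recursions, in the second of which terms chosen earlier may be discarded later. We replace both by one observation (Lemma~\ref{lem:dichotomy}): along a suitable sequence $(c_i)$, the value of a given function at $c_k+\dots+c_l$ either does not depend on $l$ or tends to infinity with $l$. In the main case, this lets us place the lower end of an edge by choosing $k$, and afterwards its upper end by choosing $l$.

The same observation gives $\I_{1/n}\not\leq_K\Hindman$, and a single diagonalization gives both $\I_{1/n}\not\leq_K\Ramsey$ and $\Hindman\not\leq_K\Ramsey$. Unlike \cite{FKK}, we need no canonical partition theorems, very sparse sets, homogeneity of ideals or descriptive set theory. Apart from basic facts on metric spaces, we assume only Ramsey's theorem, van der Waerden's theorem (to know that $\vdW$ is an ideal) and the existence of an idempotent ultrafilter.

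\section{Preliminaries}

We view subsets of $[\omega]^2$ as graphs, and call $\min e$ and $\max e$ the \emph{lower} and \emph{upper end} of an edge $e$. A graph $G$ belongs to $\Ramsey$ if it has one of the following properties, since each of them passes to subgraphs and fails for infinite complete graphs:
\begin{itemize}
\item[(R1)] only finitely many vertices are lower ends of edges of $G$,
\item[(R2)] each vertex is the lower end of only finitely many edges of $G$,
\item[(R3)] no vertex is both a lower end and an upper end of edges of $G$.
\end{itemize}

For $\Hindman$ we use the compact metric space $\Z_2\supseteq\omega$ of $2$-adic integers. Two numbers are at distance at most $2^{-n}$ in it exactly when they are congruent modulo $2^n$.

\begin{lemma}\
\label{lem:2adic}
\begin{itemize}
\item[(a)] $\{x\in\omega: 2^n\nmid x\}\in\Hindman$ for every $n$.
\item[(b)] If $A\subseteq\omega$ has countable closure in $\Z_2$, then $A\in\Hindman$.
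\end{itemize}
\end{lemma}

\begin{proof}
Let $D\subseteq\omega$ be infinite, $x\in\FS(D)$ and $n\in\omega$. Take $2^n$ elements of $D$ which are larger than $x$ and congruent to each other modulo $2^n$. Their sum $y\in\FS(D)$ is a positive multiple of $2^n$, which proves (a). Since also $x+y\in\FS(D)$ and $n$ was arbitrary, $x$ is not isolated in $\FS(D)$. So the closure of $\FS(D)$ is a nonempty perfect set. It is therefore uncountable, which proves (b).
\end{proof}

For a set $C=\{c_0<c_1<\cdots\}$ of positive integers, write $s\prec t$ if there is $k$ with $s\in\FS(\{c_i:i<k\})$ and $t\in\FS(\{c_i:i\geq k\})$. We need the Milliken--Taylor theorem for pairs. Its well-known proof by the Galvin--Glazer method (see \cite{HS}) is short, so we recall it.

\begin{theorem}[{\cite{Milliken,Taylor}}]
\label{thm:MT}
For every coloring $\chi$ of $\omega\times\omega$ with finitely many colors there is an infinite set $C$ of positive integers such that $\chi$ is constant on $\{(s,t):s\prec t\}$.
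\end{theorem}

\begin{proof}
Let $\cU$ be a nonprincipal idempotent ultrafilter on $\omega$ (see \cite{HS}). Thus $A\in\cU$ implies $\{c:A-c\in\cU\}\in\cU$, where $A-c=\{t\in\omega:c+t\in A\}$. For each $s$ pick $T_s\in\cU$ on which $\chi(s,\cdot)$ has a constant value $j(s)$, and pick $A_0\in\cU$ on which $j$ is constant. Given $A_k\in\cU$, choose a positive $c_k\in A_k$, larger than the previous terms, with $A_k-c_k\in\cU$. Put
$$A_{k+1}=A_k\cap(A_k-c_k)\cap\bigcap\{T_s:s\in\FS(\{c_0,\dots,c_k\})\}\in\cU.$$
By induction on the number of summands, a sum of distinct $c_i$'s with least index $k$ lies in $A_k$. Hence $s\prec t$ implies $s\in A_0$ and $t\in T_s$, so $\chi(s,t)$ is the value of $j$ on $A_0$.
\end{proof}

We say that a function $\phi:\omega\to\omega$ is
\begin{itemize}
\item \emph{steady on $C$} if $\phi(c_{i_0}+\dots+c_{i_m})=\phi(c_{i_0})$ whenever $i_0<\dots<i_m$,
\item \emph{escaping on $C$} if $\lim_{l\to\infty}\phi(s+c_k+c_{k+1}+\dots+c_l)=\infty$ for every $k$ and every $s\in\{0\}\cup\FS(\{c_i:i<k\})$.
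\end{itemize}
The next lemma is a weak substitute for Taylor's canonical theorem \cite{Taylor}. The device of coloring by equalities comes from that paper and from Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}
\label{lem:dichotomy}
Given finitely many functions from $\omega$ to $\omega$, there is an infinite set $C$ of positive integers on which each of them is steady or escaping.
\end{lemma}

\begin{proof}
Color $(s,t)$ by the set of those given functions $\phi$ for which $\phi(s+t)=\phi(s)$, and take $C$ from Theorem~\ref{thm:MT}. If $\phi(s+t)=\phi(s)$ for all $s\prec t$, then $\phi$ is steady. Otherwise $\phi(s+t)\neq\phi(s)$ for all $s\prec t$. Then each sequence in the definition of an escaping function is one-to-one, because $s+c_k+\dots+c_l\prec c_{l+1}+\dots+c_m$ for $k\leq l<m$. So it tends to infinity.
\end{proof}

We will apply the lemma to \emph{block sets} of $C$. These are the sets $D=\{d_n:n\in\omega\}$ with
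$$d_n=c_{k_n}+c_{k_n+1}+\dots+c_{l_n},\qquad k_n\leq l_n,\qquad c_{k_{n+1}}>d_n.$$
The last condition ensures that $l_n<k_{n+1}$ and $d_n<d_{n+1}$. A block set is built by choosing $k_0,l_0,k_1,l_1,\dots$ in this order, and at each step all sufficiently large numbers are allowed. Put
$$L_n=\{s+d_n: s\in\{0\}\cup\FS(\{d_i:i<n\})\}.$$
Then $\FS(D)=\bigcup_nL_n$ and $|L_n|\leq2^n$. Two facts follow at once from the definitions.
\begin{itemize}
\item[(S)] If $\phi$ is steady on $C$, then $\phi[\FS(D)]=\phi[D]$ and $\phi(d_n)=\phi(c_{k_n})$. If in addition the set $\phi[\FS(C)]=\phi[C]$ is infinite, then \emph{the choice of $k_n$} can make $\phi(d_n)$ as large as we wish, whatever $l_n$ is.
\item[(E)] If $\phi$ is escaping on $C$, then, once $k_n$ is fixed, \emph{the choice of $l_n$} can make $\min\phi[L_n]$ as large as we wish.
\end{itemize}

The last tool is the usual diagonalization behind Ramsey's theorem for colors from a compact metric space (compare \cite{BKT,KS}).

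\begin{lemma}
\label{lem:diagonal}
For each $n\in\omega$ let $\chi_n$ be a coloring of $[\omega]^2$ with finitely many colors. There is a set $B=\{b_0<b_1<\cdots\}$ such that, for every $n$, the color $\chi_n(e)$ of $e\in[B]^2$ depends only on $e\cap\{b_i:i<n\}$.
\end{lemma}

\begin{proof}
Put $B_{-1}=\omega$. At step $n$, Ramsey's theorem and the pigeonhole principle give an infinite $B_n\subseteq B_{n-1}\setminus\{b_i:i<n\}$ such that $\chi_n$ is constant on $[B_n]^2$ and on each of the sets $\{\{b_i,b\}:b\in B_n\}$, $i<n$. Let $b_n=\min B_n$. The resulting set $B$ works, since $\{b_i:i\geq n\}\subseteq B_n$.
\end{proof}

\section{Hindman and Ramsey ideals lie below neither summable nor van der Waerden ideal}
\label{sec:Fsigma}

The result of this section comes from \cite[Theorem~7.7]{Unified}. We derive it directly from a special case of the familiar $P^+$ property of $F_\sigma$ ideals \cite{JK}.

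\begin{lemma}
\label{lem:finite}
Let $f$ witness $\I\leq_K\J$, where $\J\in\{\vdW,\I_{1/n}\}$, and let $A_n\in\I$ for $n\geq1$. Then there are finite sets $E_n$ with $E_n\cap A_n=\emptyset$ and $\bigcup_nE_n\notin\I$. If $\J=\vdW$, we can also require $|E_n|\leq n$.
\end{lemma}

\begin{proof}
The set $\omega\setminus f^{-1}[A_n]$ is not in $\J$. So it has a finite subset $F_n$ which is an $n$-term arithmetic progression (if $\J=\vdW$) or satisfies $\sum_{x\in F_n}\frac1{x+1}\geq n$ (if $\J=\I_{1/n}$). As $\bigcup_nF_n\notin\J$, we may take $E_n=f[F_n]$.
\end{proof}

\begin{proposition}
If $\I\in\{\Ramsey,\Hindman\}$ and $\J\in\{\vdW,\I_{1/n}\}$, then $\I\not\leq_K\J$.
\end{proposition}

\begin{proof}
Assume $\I\leq_K\J$. If $\I=\Ramsey$, apply Lemma~\ref{lem:finite} to the sets $A_n=\{e:\min e<n\}$, which satisfy (R1). Then $\bigcup_nE_n$ satisfies (R2), a contradiction.

If $\I=\Hindman$, apply it to the sets $A_n=\{x:2^n\nmid x\}$ from Lemma~\ref{lem:2adic}(a). Then $\bigcup_nE_n$ can accumulate in $\Z_2$ only at $0$, contrary to Lemma~\ref{lem:2adic}(b).
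\end{proof}

\section{Van der Waerden ideal is not above summable ideal}

Here we keep the argument of \cite[Proposition~4.1]{FKK}.

\begin{proposition}
$\I_{1/n}\not\leq_K\vdW$.
\end{proposition}

\begin{proof}
Otherwise apply Lemma~\ref{lem:finite} to $A_n=\{y:y<2^n\}$. The sum of $\frac1{y+1}$ over $y\in\bigcup_nE_n$ is at most $\sum_nn2^{-n}<\infty$, a contradiction.
\end{proof}

\section{Hindman ideal is not above summable ideal}

The following was first shown in \cite[Theorem~3.2]{NewHindman}.

\begin{theorem}
$\I_{1/n}\not\leq_K\Hindman$.
\end{theorem}

\begin{proof}
Let $f:\omega\to\omega$, and take $C$ for $f$ from Lemma~\ref{lem:dichotomy}. If $f[\FS(C)]$ is finite, we are done. Otherwise we build a block set $D$. If $f$ is steady, use (S) to get $f(d_n)\geq2^n$ for all $n$ and $f[\FS(D)]=f[D]$. If $f$ is escaping, use (E) to get $\min f[L_n]\geq4^n$ for all $n$, and recall that $|L_n|\leq2^n$. Either way,
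\[
\sum_{y\in f[\FS(D)]}\frac1{y+1}\leq\sum_{n\in\omega}2^{-n}<\infty.\qedhere
\]
\end{proof}

\section{Ramsey ideal is not above summable ideal}

\begin{theorem}
$\I_{1/n}\not\leq_K\Ramsey$.
\end{theorem}

\begin{proof}
Let $f:[\omega]^2\to\omega$, and take $B$ from Lemma~\ref{lem:diagonal} for $\chi_n(e)=\min\{f(e),2^n\}$. There are at most $(n+1)^2$ possibilities for $e\cap\{b_i:i<n\}$, so $f[[B]^2]$ has at most $(n+1)^2$ elements below $2^n$. Grouping its positive elements by the intervals $[2^{n-1},2^n)$, we get
\[
\sum_{y\in f[[B]^2]}\frac1{y+1}\leq1+\sum_{n\geq1}\frac{(n+1)^2}{2^{n-1}}<\infty.\qedhere
\]
\end{proof}

\section{Ramsey ideal is not above Hindman ideal}

\begin{theorem}
$\Hindman\not\leq_K\Ramsey$.
\end{theorem}

\begin{proof}
Let $f:[\omega]^2\to\omega$, and take $B$ from Lemma~\ref{lem:diagonal} for $\chi_n(e)=f(e)\bmod2^n$. The subsets of $B$ with at most two elements form a countable closed subspace $K$ of the Cantor space $2^B$, and $[B]^2$ is dense in $K$. If $e,e'\in[B]^2$ agree on $\{b_i:i<n\}$, then $f(e)\equiv f(e')\pmod{2^n}$. Thus $f$ is uniformly continuous as a map from $[B]^2$ to $\Z_2$, and so it extends continuously to $K$. The range of the extension is a countable compact set containing $f[[B]^2]$. By Lemma~\ref{lem:2adic}(b), $f[[B]^2]\in\Hindman$.
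\end{proof}

\section{Hindman ideal is not above Ramsey ideal}
\label{sec:RH}

The next result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
$\Ramsey\not\leq_K\Hindman$.
\end{theorem}

\begin{proof}
Let $f:\omega\to[\omega]^2$, and write $f(x)=\{g(x),h(x)\}$ with $g(x)<h(x)$. Take $C$ for $g$ and $h$ from Lemma~\ref{lem:dichotomy}. If $g[\FS(C)]$ is finite, then $f[\FS(C)]\in\Ramsey$ by (R1). So assume that it is infinite. We build a block set $D$ with $f[\FS(D)]\in\Ramsey$.

\emph{Case 1: $g$ is escaping.}
Use (E) to get $\min g[L_n]\geq n$ for all $n$. Then $g$ is finite-to-one on $\FS(D)$, so $f[\FS(D)]$ satisfies (R2).

\emph{Case 2: $g$ and $h$ are steady.}
Use (S) to get $g(d_{n+1})>h(d_n)$ for all $n$. Then
$$g(d_0)<h(d_0)<g(d_1)<h(d_1)<\cdots.$$
Hence $g[\FS(D)]=g[D]$ is disjoint from $h[\FS(D)]=h[D]$, so $f[\FS(D)]$ satisfies (R3).

\emph{Case 3: $g$ is steady and $h$ is escaping.}
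At step $n$, first use (S) to choose $k_n$ so that $g(d_n)=g(c_{k_n})$ exceeds all values of $h$ on $\bigcup_{i<n}L_i$. Then use (E) to choose $l_n$ so that $\min h[L_n]>g(c_{k_n})$. Comparing sets elementwise, we have
$$g(d_0)<h[L_0]<g(d_1)<h[L_1]<\cdots.$$
Hence $g[\FS(D)]=g[D]$ is disjoint from $h[\FS(D)]=\bigcup_nh[L_n]$, so $f[\FS(D)]$ again satisfies (R3).
\end{proof}

\end{document}
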